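\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\lieg{{\mathfrak g}}
\newcommand\liek{{\mathfrak k}}
\newcommand\liep{{\mathfrak p}}
\newcommand\liea{{\mathfrak a}}
\newcommand\lien{{\mathfrak n}}
\newcommand\liem{{\mathfrak m}}
\newcommand\liet{{\mathfrak t}}
\newcommand\lieh{{\mathfrak h}}
\newcommand\lieb{{\mathfrak b}}
\newcommand\liec{{\mathfrak c}}
\newcommand\lieu{{\mathfrak u}}
\newcommand\liesl{\mathfrak{sl}}
\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\bB{\mathbf B}
\newcommand\bH{\mathbf H}
\newcommand\bN{\mathbf N}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The image of the Lepowsky homomorphism]{The image of the Lepowsky
homomorphism for $F_4$ and the other rank one groups: a short proof}
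\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lieg=\liek\oplus\liea\oplus\lien$ be the complexified Iwasawa
decomposition attached to a real semisimple Lie group $G_o$. Projection along
$U(\lieg)\lien$ embeds the algebra $U(\lieg)^K$ in
$U(\liek)^M\otimes U(\liea)$. Brega, Cagliero and Tirao showed that, for the rank
one form of F$_4$, the image is an algebra $B$ defined by explicit linear
equations. This completed a case by case treatment of the rank one groups. We
give one short proof for all of these groups. The equations of $B$ force the
principal symbol of a solution to be invariant under the simple reflections of
$\lieg$, acting birationally on a Borel subalgebra, and every polynomial with this
symmetry extends to a $K$-invariant polynomial on $\lieg$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G_o$ be a noncompact connected semisimple Lie group whose center is finite,
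and fix a maximal compact subgroup $K_o$. Write $\lieg$ and $\liek$ for their
complexified Lie algebras, and $\lieg=\liek\oplus\liea\oplus\lien$ for a
complexified Iwasawa decomposition. Inside the adjoint group $G$ of $\lieg$ we
have the connected subgroup $K$ corresponding to $\liek$, and the centralizer $M$
of $\liea$ in $K$. We identify $U(\liek)\otimes U(\liea)$ with the subspace
$U(\liek)U(\liea)$ of the enveloping algebra $U(\lieg)$, and we call $P$ the
projection onto this subspace along $U(\lieg)\lien$.

Lepowsky \cite{L} showed that $P$ restricts to an injective antihomomorphism
$$P:U(\lieg)^K\longrightarrow U(\liek)^M\otimes U(\liea),$$
and Kostant and Tirao \cite{KT} began the study of its image. From embeddings of
Verma modules Tirao \cite{Ti} derived linear equations that hold on the image.
Their solutions form the algebra $B$ of Definition \ref{defB} below. Brega,
Cagliero and Tirao established that the image is all of $B$ for Sp$(n,1)$ in
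\cite{BCT1} and, building on \cite{Ti}, for SO$(n,1)$ and SU$(n,1)$ in
\cite{BCT2}. The remaining case is the main result of \cite{BCT3}.

\begin{thm}\label{F4}
For $G_o$ locally isomorphic to the rank one real form of F$_4$, one has
$P(U(\lieg)^K)=B$.
\end{thm}

\noindent We obtain it by proving the general statement directly, without using
the classification.

\begin{thm}\label{main}
The equality $P(U(\lieg)^K)=B$ holds whenever $G_o$ has real rank one.
\end{thm}

The only earlier proof of Theorem \ref{F4} known to us is that of \cite{BCT3}. It
is an induction on the degree in $U(\liea)$, and its difficulty lies in bounding
the $K$-types of the leading coefficient. This takes the structure of the
$M$-spherical $K$-modules, transversality theorems, estimates of Kostant degrees,
and a double induction resting on determinants evaluated in \cite{BCT1}. None of
this is needed here, because we use the \emph{total} degree in $U(\lieg)$ instead.
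The $n$-th equation of $B$ turns out to depend polynomially on $n$. If $n$ is also
given degree one, the top term of the equation says that the symbol of an element
of $B$ is invariant under a simple reflection of $\lieg$
(Section \ref{equations}). Invariance under $M$ supplies the other simple
reflections. A restriction theorem of Chevalley type (Section \ref{extension})
then produces a $K$-invariant with the same symbol.

Several ingredients have precedents. The inclusion $P(U(\lieg)^K)\subset B$ and
the idea of its proof are Tirao's \cite{Ti}. Passing to symbols and proving a
restriction theorem is the classical route to the Harish-Chandra isomorphism. The
closest model for our use of it is the description of $(U(\lieg)\otimes V)^G$ by
Khoroshkin, Nazarov and Vinberg \cite{KNV}, who likewise construct an invariant on
the regular semisimple set and then extend it. A different restriction theorem for
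$S(\lieg)^K$, with $\liek\oplus\liea$ in place of a Borel subalgebra, is in
\cite{Ti0}. Our birational reflections have the same form as those of Noumi and
Yamada \cite{NY}. They express the action of the Weyl group on the regular part of
the Grothendieck--Springer resolution, whose quantum counterparts are studied in
\cite{GR}. No result of these papers is used below. Apart from basic facts on
semisimple Lie algebras and algebraic groups, we rely on the
Poincar\'e--Birkhoff--Witt (PBW) theorem and on two textbook extension theorems,
which are stated in Section \ref{extension}.

\section{The algebra $B$ and the reduction to symbols}\label{algebraB}

From here on $\dim\liea=1$. Let $\theta$ be the Cartan involution, with
eigenspaces $\liek$ and $\liep$. In the Lie algebra $\liem$ of $M$ fix a Cartan
subalgebra $\liet$ and a Borel subalgebra $\liet\oplus\liem^+$, and put
$$\lieh=\liet\oplus\liea,\qquad \lieu=\liem^+\oplus\lien,\qquad
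\lieb=\lieh\oplus\lieu .$$
Then $\lieb$ is a Borel subalgebra of $\lieg$. The positive roots of $\lieh$ split
into the set $P_+$ of roots in $\lien$ and the set $P_-$ of roots in $\liem^+$.

For a simple root $\alpha$ let $s_\alpha$ be the reflection and $H_\alpha$ the
coroot. Choose root vectors with $[X_\alpha,X_{-\alpha}]=H_\alpha$, and write
$H_\alpha=Y_\alpha+Z_\alpha$ with $Y_\alpha\in\liet$ and $Z_\alpha\in\liea$. Let
$\lieu_\alpha$ be the sum of the root spaces of the positive roots other than
$\alpha$. It is an ideal of the parabolic subalgebra
$\lieb\oplus\CC X_{-\alpha}$. Define $E_\alpha\in\liek$ by
$$E_\alpha=X_{-\alpha}+\theta X_{-\alpha}\ \text{ if }\alpha\in P_+,\qquad
E_\alpha=X_{-\alpha}\ \text{ if }\alpha\in P_-.$$

If $\alpha\in P_+$ then $Z_\alpha$ spans $\liea$, so each
$b\in U(\liek)^M\otimes U(\liea)$ is a polynomial $\sum_jb_jZ_\alpha^j$. For
$y\in U(\liet)$ we set $b(y)=\sum_jb_jy^j\in U(\liek)$. The sign $\equiv$ will
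mean congruence modulo $U(\liek)\liem^+$.

\begin{defn}[Tirao]\label{defB}
An element $b\in U(\liek)^M\otimes U(\liea)$ belongs to $B$ when
\begin{equation}\label{eqB}
E_\alpha^n\,b(n-Y_\alpha-1)\equiv b(-n-Y_\alpha-1)\,E_\alpha^n
\end{equation}
for each simple root $\alpha\in P_+$ and each $n\in\NN$.
\end{defn}

We shall only use that $B$ is a vector space. One degenerate case, irrelevant for
F$_4$, is best removed at once.

\begin{rem}\label{sl2}
Suppose that $Y_\alpha=0$ for some simple $\alpha\in P_+$. Then $\beta(H_\alpha)$
is zero for $\beta\in P_-$ and positive for $\beta\in P_+$. So all the other simple
roots lie in $P_-$ and are orthogonal to $\alpha$, and
$\lieg=\liesl_2\oplus\liem$. Here $E_\alpha$ spans a Cartan subalgebra of
$\liesl_2$, and $U(\liek)^M$ is the center $C$ of $U(\liek)$. We have
$C\cap U(\liek)\liem^+=0$, because the Harish-Chandra homomorphism of $\liek$ is
injective. Thus \eqref{eqB} reads $b(n-1)=b(-n-1)$, and
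$B=C[Z_\alpha^2+2Z_\alpha]$. This is the image of $U(\lieg)^K=C[\omega]$, where
$\omega=Z_\alpha^2+2Z_\alpha+4X_{-\alpha}X_\alpha$ is the Casimir element of
$\liesl_2$.
\end{rem}

\emph{In the rest of the paper we therefore assume that $Y_\alpha\neq0$, that is
$\alpha|_\liet\neq0$, for every simple $\alpha\in P_+$.} Let $U_d$ denote the
usual filtration of an enveloping algebra, with $U_{-1}=0$. For $X\in\liek$ let
$\dot X$ be the derivation of $U(\liek)$, or of $S(\liek)$, that extends $\ad X$.

\begin{lem}\label{E}
Let $\alpha\in P_+$ be simple and $E=E_\alpha$. Then:

\noindent{\rm(i)} $E\in X_{-\alpha}+\lieu_\alpha$;

\noindent{\rm(ii)} $\dot E$ is nilpotent on each $U_d(\liek)$;

\noindent{\rm(iii)} if $u\in U(\liek)$ and $uE\equiv0$, then $u\equiv0$.
\end{lem}

\begin{proof}
The root of $\theta X_{-\alpha}$ agrees with $\alpha$ on $\liea$ and with
$-\alpha$ on $\liet$. It is therefore positive and different from $\alpha$, which
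is (i). We also see that $E$ has the nonzero $\liet$-weight $-\alpha|_\liet$,
which gives (ii).

For $\beta\in P_-$ the difference $\beta-\alpha$ has coefficients of both signs in
the simple roots. Hence $\liem^+$ commutes with $X_{-\alpha}$ and, applying
$\theta$, with $E$. Take an ordered basis of $\liek$ that ends with $E$ followed by
a basis of $\liem^+$. The ideal $U(\liek)\liem^+$ is spanned by the PBW monomials
that involve $\liem^+$, and right multiplication by $E$ merely raises the exponent
of $E$ in each monomial. This proves (iii).
\end{proof}

\begin{prop}[Tirao]\label{easy}
$P(U(\lieg)^K)\subset B$.
\end{prop}

\begin{proof}
Let $u\in U(\lieg)^K$ and $b=P(u)$. Since $P$ commutes with $M$, we have
$b\in U(\liek)^M\otimes U(\liea)$. Fix a simple $\alpha\in P_+$ and $n\in\NN$.
Consider the $\lieg$-module induced from the character of
$\liec=\CC H_\alpha\oplus\lieu$ that sends $H_\alpha$ to $n-1$ and $\lieu$ to $0$,
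and let $v_0$ be its canonical generator. As $\liek+\liec=\lieg$ and
$\liek\cap\liec=\liem^+$, the annihilator of $v_0$ in $U(\liek)$ is
$U(\liek)\liem^+$, by PBW.

The vectors $v_j=X_{-\alpha}^jv_0$ are killed by $\lieu_\alpha$, so
$v_n=E_\alpha^nv_0$ by Lemma \ref{E}(i). The $\liesl_2$ relations give
$X_\alpha v_n=0$ and $H_\alpha v_n=(-n-1)v_n$. Thus $\lien$ kills both $v_0$ and
$v_n$, and $u$ acts on them as $b$ does. Substituting
$Z_\alpha=H_\alpha-Y_\alpha$ we find
$$E_\alpha^n\,b(n-Y_\alpha-1)v_0=E_\alpha^nuv_0=uv_n
=b(-n-Y_\alpha-1)E_\alpha^nv_0,$$
which is \eqref{eqB}.
\end{proof}

Let $\sigma_d:U_d(\lieg)\to S^d(\lieg)$ be the symbol map, whose kernel is
$U_{d-1}(\lieg)$. We regard $S(\lieg)$ as the ring of polynomial functions on
$\lieg$, by letting $X\in\lieg$ be the function $\langle X,\cdot\,\rangle$ given by
the Killing form. The next two sections are devoted to the following statement.

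\begin{thm}\label{symbol}
For every $b\in B\cap U_d(\lieg)$ there is an $F\in S^d(\lieg)^K$ that agrees
with $\sigma_d(b)$ on $\lieb$.
\end{thm}

\begin{prop}\label{reduction}
Theorem \ref{main}, and with it Theorem \ref{F4}, is a consequence of
Theorem \ref{symbol}.
\end{prop}

\begin{proof}
By Proposition \ref{easy} it suffices to show that
$B\cap U_d(\lieg)\subset P(U(\lieg)^K)$ for all $d$. We use induction, starting
from the trivial case $d=-1$. Take $b$ and $F$ as in Theorem \ref{symbol}. The
polynomial $F-\sigma_d(b)$ is $M$-invariant, so it vanishes on
$M\cdot\lieb=\liem\oplus\liea\oplus\lien=\lien^\perp$. In other words, it lies in
$S(\lieg)\lien$.

Let $u\in U_d(\lieg)^K$ be the symmetrization of $F$. By PBW, the map $P$
preserves the filtration, and on symbols it induces the projection onto
$S(\liek\oplus\liea)$ along $S(\lieg)\lien$. Hence $\sigma_d(P(u))=\sigma_d(b)$.
By Proposition \ref{easy} again, $b-P(u)\in B\cap U_{d-1}(\lieg)$, and the
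induction hypothesis applies.
\end{proof}

\section{The equations satisfied by the symbol}\label{equations}

Let $\alpha$ be any simple root, and let $\lieb_\alpha$ be the set of elements of
$\lieb$ in which $X_\alpha$ has a nonzero coefficient. For
\begin{equation}\label{x}
x\in h+eX_\alpha+\lieu_\alpha,\qquad h\in\lieh,\quad 0\neq e\in\CC,
\end{equation}
we define a $K$-conjugate of $x$ by
$$\tau_\alpha(x)=\exp\Big(\frac{\alpha(h)}{e}\,\ad E_\alpha\Big)x .$$

\begin{lem}\label{tau}
For $x$ as in \eqref{x} we have
$\tau_\alpha(x)\in s_\alpha h+eX_\alpha+\lieu_\alpha$.
\end{lem}

\begin{proof}
We compute in $\lieb\oplus\CC X_{-\alpha}$ modulo the ideal $\lieu_\alpha$. There
$E_\alpha$ equals $X_{-\alpha}$, by definition if $\alpha\in P_-$ and by
Lemma \ref{E}(i) if $\alpha\in P_+$. Now
$$\exp(z\ad X_{-\alpha})(h+eX_\alpha)
=h-zeH_\alpha+eX_\alpha+z\big(\alpha(h)-ze\big)X_{-\alpha},$$
and for $z=\alpha(h)/e$ this is $s_\alpha h+eX_\alpha$.
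\end{proof}

\begin{thm}\label{invariance}
Let $b\in B\cap U_d(\lieg)$ and $f=\sigma_d(b)$. Then
\begin{equation}\label{inv}
f(\tau_\alpha(x))=f(x)\qquad\text{for all simple $\alpha$ and all
$x\in\lieb_\alpha$.}
\end{equation}
\end{thm}

\begin{proof}
If $\alpha\in P_-$ then $E_\alpha\in\liem$, and \eqref{inv} holds because $f$ is
$M$-invariant. So let $\alpha\in P_+$, and drop the index from $E_\alpha$,
$Y_\alpha$ and $Z_\alpha$. By PBW, $b=\sum_jb_jZ^j$ with $b_j\in U_{d-j}(\liek)$.

Let $t$ be a central variable, and filter $U(\liek)[t]$ by total degree, with $t$
of degree one. The associated graded ring $S(\liek)[t]$ consists of polynomial
functions of $(y,t)\in\lieg\times\CC$. The element $c(t)=\sum_jb_j(t-Y-1)^j$ has
degree at most $d$, and its symbol in degree $d$ is
$\bar c=\sum_j\sigma_{d-j}(b_j)(t-Y)^j$. Since $H_\alpha-Y=Z$, we have
\begin{equation}\label{fc}
f(y)=\bar c\big(y,\langle H_\alpha,y\rangle\big)\qquad(y\in\lieg).
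\end{equation}

By Lemma \ref{E}(ii) there is an $N$ such that $\dot E^{N+1}=0$ on $U_d(\liek)$.
Let $\dot E$ act on polynomials in $t$ through their coefficients, and set
$$R(t)=\sum_{j=0}^N\binom tj\dot E^j\big(c(t)\big)E^{N-j}-c(-t)E^N
\ \in\ U(\liek)[t].$$
For every integer $n>N$, the identity $E^nu=\sum_j\binom nj\dot E^j(u)E^{n-j}$ and
equation \eqref{eqB} give
$$R(n)E^{n-N}=E^nc(n)-c(-n)E^n\equiv0 .$$
By Lemma \ref{E}(iii), $R(n)\equiv0$ for all these $n$. Therefore every
coefficient of the polynomial $R(t)$ lies in $U(\liek)\liem^+$.

Now $R(t)$ has total degree at most $d+N$. By PBW, its symbol in that degree has
coefficients in $S(\liek)\liem^+$. The symbol thus vanishes on $\lieb\times\CC$,
because $\langle\liem^+,\lieb\rangle=0$. Explicitly,
\begin{equation}\label{top}
\sum_{j=0}^N\frac{t^j}{j!}\,(\dot E^j\bar c)(x,t)\,\langle E,x\rangle^{N-j}
=\bar c(x,-t)\,\langle E,x\rangle^N\qquad(x\in\lieb,\ t\in\CC).
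\end{equation}

Take $x$ as in \eqref{x}, and put
$\kappa=\langle X_\alpha,X_{-\alpha}\rangle\neq0$. Then
$\langle H_\alpha,x\rangle=\kappa\,\alpha(h)$, and
$\langle E,x\rangle=\kappa e$ by Lemma \ref{E}(i). Divide \eqref{top} by
$(\kappa e)^N$. Since $(\exp(z\dot E)q)(x)=q(\exp(-z\ad E)x)$ for $q\in S(\liek)$,
the result is
$$\bar c\Big(\exp\Big(-\frac{t}{\kappa e}\ad E\Big)x,\ t\Big)=\bar c(x,-t).$$
At $t=-\kappa\,\alpha(h)$ this becomes
$$\bar c\big(\tau_\alpha(x),-\kappa\,\alpha(h)\big)
=\bar c\big(x,\kappa\,\alpha(h)\big).$$
By Lemma \ref{tau}, $\langle H_\alpha,\tau_\alpha(x)\rangle=-\kappa\,\alpha(h)$.
So, by \eqref{fc}, the two sides are $f(\tau_\alpha(x))$ and $f(x)$.
\end{proof}

\section{Proof of Theorem \ref{symbol}}\label{extension}

After Theorem \ref{invariance}, what remains to be proved is a statement about
polynomials.

\begin{thm}\label{restriction}
If $f\in S^d(\lieg)^M$ satisfies \eqref{inv}, then there is an
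$F\in S^d(\lieg)^K$ that agrees with $f$ on $\lieb$.
\end{thm}

Let $\bH\subset\bB$ be the maximal torus and the Borel subgroup of $G$ with Lie
algebras $\lieh\subset\lieb$, and let $\bN$ be the normalizer of $\bH$. Let
$\lieg'$ be the set of regular semisimple elements of $\lieg$, which is the
complement of a hypersurface, and put $\lieh'=\lieh\cap\lieg'$. Recall that each
$h\in\lieh'$ has stabilizer $\bH$ in $G$ and satisfies $\bB h=h+\lieu$. Recall also
that $(g,h)\mapsto gh$ is a submersion of $G\times\lieh'$ onto $\lieg'$, whose
fibers are the orbits of $\bN$ for the action $w\cdot(g,h)=(gw^{-1},wh)$. The two
extension theorems we need are these.

\smallskip

\noindent(a) The set of points where a rational function on a smooth irreducible
variety is not regular is closed, and all its irreducible components have
codimension one.

\noindent(b) (Riemann) A function holomorphic on the complement of a hypersurface
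in $\CC^r$, and bounded on bounded sets, extends to an entire function.

\smallskip

Since $\liek+\lieb=\lieg$, the set $\Omega=K\bB$ is Zariski open and dense in $G$.
As an orbit of $K\times\bB$, it is the quotient of $K\times\bB$ by $K\cap\bB$. We
have $K\cap\bB\subset M$. Indeed, $[\lieb,\liea\oplus\lien]\subset\lien$, so
$ka-a\in\lien\cap\liep=0$ for $k\in K\cap\bB$ and $a\in\liea$. Hence, for $f$ as in
Theorem \ref{restriction}, the formula
\begin{equation}\label{phi}
\phi(kp,h)=f(ph)\qquad(k\in K,\ p\in\bB,\ h\in\lieh)
\end{equation}
defines a regular function on $\Omega\times\lieh$. We view it as a rational
function on $G\times\lieh$. The polynomial we are looking for will be given by
$F(gh)=\phi(g,h)$.

\begin{lem}\label{Weyl}
The rational function $\phi$ is invariant under $\bN$.
\end{lem}

\begin{proof}
Invariance under $\bH$ is clear from \eqref{phi}, so it is enough to consider an
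element $w\in\bN$ representing a simple reflection $s_\alpha$. The triples
$(k,p,h)\in K\times\bB\times\lieh'$ for which $x=ph$ lies in $\lieb_\alpha$ form a
nonempty Zariski open set. The corresponding points $(kp,h)$ are therefore dense
in $G\times\lieh$, and it suffices to check invariance at these points.

We have $\tau_\alpha(x)=k_1x$ for some $k_1\in K$. By Lemma \ref{tau},
$\tau_\alpha(x)\in wh+\lieu$, so also $\tau_\alpha(x)=p_1wh$ for some $p_1\in\bB$.
Then $p_1^{-1}k_1pw^{-1}$ fixes $wh$ and hence belongs to $\bH$. Absorbing it into
$p_1$, we may assume that $pw^{-1}=k_1^{-1}p_1$. Now \eqref{inv} gives
\[
\phi(kpw^{-1},wh)=\phi(kk_1^{-1}p_1,wh)=f(\tau_\alpha(x))=f(x)=\phi(kp,h).
\qedhere
\]
\end{proof}

\begin{lem}\label{regular}
The function $\phi$ is regular on all of $G\times\lieh$.
\end{lem}

\begin{proof}
The set where $\phi$ is not regular lies in the proper closed subset
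$(G\setminus\Omega)\times\lieh$. By (a) it is a union of irreducible components of
this subset. So it has the form $D\times\lieh$, where $D$ is a union of irreducible
components of $G\setminus\Omega$. Acting on the right, the connected group $\bB$
preserves $G\setminus\Omega$ and hence each of its components. Thus $D\bB=D$. By
Lemma \ref{Weyl}, also $D\bN=D$. But $\bB$ and $\bN$ generate $G$, and $D\neq G$.
Therefore $D$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restriction}]
By the two lemmas, the formula $F(gh)=\phi(g,h)$, for $g\in G$ and $h\in\lieh'$,
defines a holomorphic function $F$ on $\lieg'$. By \eqref{phi} and the density of
$\Omega$, it is $K$-invariant and homogeneous of degree $d$, and it agrees with $f$
on the dense subset $\lieb'=\bB\lieh'=\lieh'+\lieu$ of $\lieb$. An entire function
that is homogeneous of degree $d$ is a polynomial. So, by (b), we only have to show
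that $F$ is bounded on bounded sets.

As $\lieb'$ is dense in $\lieb$, the evaluations at its points span the dual of the
space of forms of degree $d$ on $\lieb$. Choose $y_1,\dots,y_r\in\lieb'$ whose
evaluations are a basis, and let $q_1,\dots,q_r$ be the dual basis of forms. If
$g=kp\in\Omega$, then $F(gy)=f(py)$ is a form of degree $d$ in $y\in\lieb'$, and
therefore
\begin{equation}\label{interpolation}
F(gy)=\sum_{i=1}^rF(gy_i)\,q_i(y)\qquad(y\in\lieb').
\end{equation}
Both sides are continuous functions of $g\in G$, so \eqref{interpolation} holds
for every $g\in G$.

Let $G_c$ be a maximal compact subgroup of $G$, and give $\lieg$ a $G_c$-invariant
norm. Since $G=G_c\bB$, each $x\in\lieg'$ can be written as $x=gy$ with $g\in G_c$
and $y\in\lieb'$, and then $\|y\|=\|x\|$. The continuous functions
$g\mapsto F(gy_i)$ are bounded on $G_c$. Hence \eqref{interpolation} yields
$|F(x)|\le A\|x\|^d$ for a constant $A$.
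\end{proof}

Theorems \ref{invariance} and \ref{restriction} together give
Theorem \ref{symbol}. By Proposition \ref{reduction}, this proves
Theorems \ref{F4} and \ref{main}.

\begin{thebibliography}{99}

\bibitem{BCT1} A. Brega, L. Cagliero and J. Tirao, \emph{The image of the Lepowsky
homomorphism for the split rank one symplectic group}, J. Algebra \textbf{320}
(2008), 996--1050.

\bibitem{BCT2} A. Brega, L. Cagliero and J. Tirao, \emph{The image of the Lepowsky
homomorphism for {\rm SO}$(n,1)$ and {\rm SU}$(n,1)$}, J. Lie Theory \textbf{21}
(2011), 165--188.

\bibitem{BCT3} A. Brega, L. Cagliero and J. Tirao, \emph{The image of the Lepowsky
homomorphism for the group $F_4$}, arXiv:1107.0651 (2011).

\bibitem{GR} V. Ginzburg and S. Riche, \emph{Differential operators on $G/U$ and
the affine Grassmannian}, J. Inst. Math. Jussieu \textbf{14} (2015), 493--575.

\bibitem{KNV} S. Khoroshkin, M. Nazarov and E. Vinberg, \emph{A generalized
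Harish-Chandra isomorphism}, Adv. Math. \textbf{226} (2011), 1168--1180;
arXiv:0912.1100.

\bibitem{KT} B. Kostant and J. Tirao, \emph{On the structure of certain
subalgebras of a universal enveloping algebra}, Trans. Amer. Math. Soc.
\textbf{218} (1976), 133--154.

\bibitem{L} J. Lepowsky, \emph{Algebraic results on representations of semisimple
Lie groups}, Trans. Amer. Math. Soc. \textbf{176} (1973), 1--44.

\bibitem{NY} M. Noumi and Y. Yamada, \emph{Birational Weyl group action arising
from a nilpotent Poisson algebra}, arXiv:math/0012028 (2000).

\bibitem{Ti0} J. Tirao, \emph{A restriction theorem for semisimple Lie groups of
rank one}, Trans. Amer. Math. Soc. \textbf{279} (1983), 651--660.

\bibitem{Ti} J. Tirao, \emph{On the centralizer of $K$ in the universal enveloping
algebra of {\rm SO}$(n,1)$ and {\rm SU}$(n,1)$}, Manuscripta Math. \textbf{85}
(1994), 119--139.

\end{thebibliography}

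\end{document}
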